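# ESTIMATION OF FRACTIONAL INTEGRATION WITH GENERAL MIXING INPUTS

Claude

*Autonomous unpublished manuscript*

The memory parameter ($d$) of a fractionally integrated process is shown to be estimable without linearity, finite variance, a spectral density or any limit theorem for the input. The input need only be stationary, absolutely regular with coefficients $O(\ell^{-a})$ for some $a>0$, and not overdifferenced, and have a moment of some positive order. A single estimator, which uses neither $a$ nor the order of the moment, converges at the rate $n^{-a/(2a+1)+o(1)}$ for every real $d$. The exponent cannot be improved even for Gaussian inputs. When the input obeys the usual central limit theorem, one Newton step removes the $o(1)$ and gives a normal limit free of nuisance parameters.

*AMS subject classification.* 62M10, 62G20, 60G10.

*Key words and phrases.* Absolute regularity, fractional integration, heavy tails, minimax rate, semiparametric estimation, spurious long memory.

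## 1. Introduction.

A series is integrated of order $d$ if its $d$th difference, the input, is weakly dependent. Semiparametric estimation aims to recover $d$ while assuming as little as possible about either. Robinson [20] gave the limit theory of the local Whittle estimator for $|d|<\frac12$, and Shimotsu and Phillips [24] reached all values of $d$ by differencing the data exactly inside the objective function. Unknown means and trends were treated in [1, 23]. In these papers the input is a linear process whose spectral density is positive and finite at the origin. Local Whittle estimation for nonlinear processes with finite variance was studied by Dalla, Giraitis and Hidalgo [5] and Shao and Wu [22], with stronger conditions for asymptotic normality. Results for infinite variance, such as [14, 19], use linearity and stable-type tails.

Unit root theory works with a different notion of weak dependence, that of mixing [18, 21]. It is natural to ask whether mixing suffices for the estimation of $d$. Second moments cannot answer this question. They may not exist, and when they do, a mixing process that switches between regimes can have the autocovariances of a fractional process [6, 7, 16]. This is the problem of spurious long memory. For Gaussian processes the theorem of Helson and Sarason [11] implies that a series and a noninteger difference of it cannot both be mixing. We know of no corresponding result for general inputs, so even the identification of $d$ has to be established.

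This paper shows that polynomial mixing suffices, and that nonlinearity and heavy tails leave the optimal exponent of convergence unchanged. The estimator selects the order of differencing under which the future of the differenced series separates from the past most quickly. It attains the Gaussian minimax rate up to a factor $n^{o(1)}$, over a search interval of any length and with an unknown initial value. Under geometric mixing the rate is $n^{-1/2+o(1)}$. It follows that fractional integration can be distinguished consistently from every spurious mechanism in this class, including those with the same autocovariances.

Several ingredients come from earlier work. Exact differencing is taken from [24]. Characteristic functions were used to measure serial dependence by Hong [12], and to estimate parametric linear models with independent innovations by Velasco [26]. The choice of lag follows the principle of Lepski [15], which was applied to memory estimation in [10]. The lower bound adapts the two-point argument of Giraitis, Robinson and Samarov [9]. The main new step is a lower bound on the dependence created by a wrong order of differencing, valid for every input in the class.

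The first-stage estimator requires a high-dimensional search and is not offered as a practical algorithm. Also, our conditions and those of [24] are not nested, since a linear process need not be mixing.

## 2. Estimation by separation of past and future.

Let $L$ be the lag operator, let $\Delta=1-L$, and write $(1-z)^\gamma=\sum_{x\ge0}\pi_x(\gamma)z^x$. The observations are

$$X_t=\mu_0+\Delta^{-d_0}u_t^+=\mu_0+\sum_{x=0}^{t-1}\pi_x(-d_0)u_{t-x},\qquad t=1,\dots,n,\tag{1}$$

where $u_t^+=u_tI\{t\ge1\}$ and $(u_t)_{t\in\mathbb Z}$ is strictly stationary. Both $\mu_0\in\mathbb R$ and $d_0\in[\Delta_1,\Delta_2]$ are unknown, and $W=\Delta_2-\Delta_1$ is any finite number. The input need not be centered. Put $S_m=u_1+\dots+u_m$ and $\mathcal G_t=\sigma(u_s,s\le t)$. The coefficients of absolute regularity are

$$\beta(\ell)=E\sup\{|\Pr(B\mid\mathcal G_0)-\Pr(B)|:B\in\sigma(u_s,s\ge\ell)\}.$$

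### 2.1. Objective function and estimator.

For $\xi=(d,\mu)\in\Xi=[\Delta_1,\Delta_2]\times[-n,n]$, define the residuals

$$Y_t(\xi)=\sum_{x=0}^{t-1}\pi_x(d)(X_{t-x}-\mu)=\Delta^{d-d_0}u_t^++(\mu_0-\mu)\pi_{t-1}(d-1).\tag{2}$$

At $\xi_0=(d_0,\mu_0)$ they equal $u_t$.

Let $\ell<M\le n/8$ be powers of two. Let $\mathcal W(\ell,M)$ be the set of real sequences $(w_s)_{\ell\le s<M}$ that are bounded in modulus by $n^{\log n}$ and agree, on each dyadic block $[2^j,2^{j+1})$, with a polynomial of degree at most $(\log n)^2$. For $\xi'\in\Xi$, $w'\in\mathcal W(1,M)$ and $w\in\mathcal W(\ell,M)$, form

$$A_t=\sum_{s=1}^{M-1}w'_sY_{t-s}(\xi'),\qquad B_t=\sum_{s=\ell}^{M-1}w_sY_{t+s}(\xi).\tag{3}$$

Write $\operatorname{av}_M$ for the average over $t\in\{3M,6M,\dots\}\cap[1,n-M]$, a set with at least $n/(6M)$ elements. The dependence that remains across a gap of length $\ell$ is measured by

$$Q(\xi;\ell,M)=\sup_{\xi',w',w}\big|\operatorname{av}_Me^{i(A_t+B_t)}-\operatorname{av}_Me^{iA_t}\operatorname{av}_Me^{iB_t}\big|.$$

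Let $\widehat\ell(\xi)$ be the least $\ell\in\{1,2,4,\dots\}$ such that

$$Q(\xi;\ell,M)\le(\log n)^4(M/n)^{1/2}\quad\text{for every power of two }M\in(\ell,n/8].\tag{4}$$

Let $(\widetilde d,\widetilde\mu)$ be the lexicographically smallest minimizer of $\widehat\ell$ on $\Xi$. It exists because $Q$ is continuous in $\xi$.

Integer differences of a mixing series are mixing, so $\widetilde d$ locates $d_0$ only modulo one. To fix the integer part, put $\omega_n=\exp\{-(\log n)^{1/2}\}$, let $\|x\|$ be the distance from $x$ to the nearest integer, and define

$$\mathcal A=\Big\{\xi\in\Xi:\|d-\widetilde d\|\le\omega_n,\ \ \frac1n\sum_{t=1}^n\log(1+|Y_t(\xi)|)\le\log\log n\Big\}.$$

The estimator $\widehat d$ is the point of $\widetilde d+\mathbb Z$ nearest to the smallest value of $d$ occurring in $\mathcal A$. If $\mathcal A$ is empty, set $\widehat d=\widetilde d$.

### 2.2. Consistency and rate of convergence.

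Three conditions are placed on the input.

ASSUMPTION 1. For some $a>0$ and $C_0<\infty$, $\beta(\ell)\le C_0\ell^{-a}$ for all $\ell\ge1$.

ASSUMPTION 2. For some $p>0$, $E|u_0|^p<\infty$.

ASSUMPTION 3. There are no constants $c_m$ for which $(S_m-c_m)_{m\ge1}$ is tight.

Both $a$ and $p$ may be arbitrarily small. Assumption 3 takes the place of a positive spectral density at the origin. It excludes $u_t=c+v_t-v_{t-1}$ with $v_t$ stationary, and it requires no rate of growth or limit law for $S_m$.

THEOREM 2.1. *Let $X_t$ follow (1) with $d_0\in[\Delta_1,\Delta_2]$, under Assumptions 1–3. Then, for every $\varepsilon>0$,*

$$\Pr\big(|\widehat d-d_0|>n^{-a/(2a+1)+\varepsilon}\big)\to0\qquad\text{as }n\to\infty.$$

The difficulty is to show that an error $\delta=d-d_0$ creates dependence of order nearly $\|\delta\|$. An expansion in $\delta$ is not available, because rare large values of the input inside the gap may dominate it. We therefore construct weights $w$ for which $B_t$, rewritten in terms of $u$, almost ignores the gap. Then $B_t$ is the sum of a past term, which carries a factor $\sin\pi\delta$, and a nearly independent future term.

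If little dependence is observed, the past term must be very concentrated. But every smooth average of $u$ at a somewhat larger scale can be assembled from a few translates of the past term. Repeating the argument over finitely many scales forces smooth averages to be more concentrated than Assumption 3 allows.

REMARK 1. The theorem shows that $d_0$ is identified in this class. For any fixed $d^\circ$, the rule that accepts $d_0=d^\circ$ when $|\widehat d-d^\circ|\le\omega_n$ is correct with probability tending to one in every model of the class. The choice $d^\circ=0$ separates true from spurious long memory, and $d^\circ=1$ gives a unit root test.

REMARK 2. Define

$$\rho(Z)=\sup_{|\tau|\le1}\big(1-|Ee^{i\tau Z}|^2\big)^{1/2}.\tag{5}$$

Assumption 3 is used only through the existence of $\kappa>0$ and a finite function $\bar m$ such that $\max_{m\le\bar m(\theta)}\rho(\theta S_m)\ge\kappa$ for all $\theta>0$; see Lemma 5.2. The proof gives convergence uniformly over $d_0\in[\Delta_1,\Delta_2]$, over $|\mu_0|\le n$, and over inputs that share $a,C_0,p,\kappa,\bar m$ and a bound on $E|u_0|^p$.

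### 2.3. Asymptotic normality.

For the distribution theory we take the initial value as known, as in [24], and set $\mu_0=0$. For a block length $m$, put $N=\lfloor n/(4m)\rfloor$ and

$$U_t(d)=m^d\sum_{y=0}^{m-1}Y_{t-y}(d,0).$$

Let $H(d,s)$ be the sample covariance, with divisor $N$, of the pairs

$$\big(\sin\{U_{(4j-2)m}(d)/s\},\ \sin\{U_{4jm}(d)/s\}\big),\qquad j=1,\dots,N.$$

Define

$$\widehat s=\frac{(\pi/2)^{1/2}}N\sum_{j=1}^N|U_{4jm}(\widehat d)|,\qquad d^*=\widehat d-\frac{H(\widehat d,\widehat s)}{\partial_dH(\widehat d,\widehat s)},$$

with $d^*=\widehat d$ if this expression is undefined.

ASSUMPTION 1′. Assumption 1 holds, $Eu_0=0$, $Eu_0^2<\infty$, $ES_t^2/t\to s_0^2\in(0,\infty)$ and $t^{-1/2}S_t\xrightarrow{d}N(0,s_0^2)$.

ASSUMPTION 2′. $m/n\to0$ and $\liminf mn^{-1/(2a+1)}>0$.

By Ibragimov's theorem [13], a centered input satisfies Assumption 1′ if Assumptions 1 and 2 hold with $a(1-2/p)>1$ and its long-run variance is positive. No fourth moment or cumulant condition is involved.

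THEOREM 2.2. *Let $X_t$ follow (1) with $\mu_0=0$ and $d_0\in[\Delta_1,\Delta_2]$, under Assumptions 1′ and 2′. Then $d^*-d_0=O_p(N^{-1/2})$, which is $O_p(n^{-a/(2a+1)})$ when $m\asymp n^{1/(2a+1)}$. If $mn^{-1/(2a+1)}\to\infty$, then*

$$\frac{\log(27/16)}{\sinh1}\,N^{1/2}(d^*-d_0)\xrightarrow{d}N(0,1).$$

The sine function is chosen for simplicity, and no claim is made that the limiting variance is the smallest possible.

### 2.4. Optimality.

The exponent in Theorems 2.1 and 2.2 is the best possible even for Gaussian data.

THEOREM 2.3. *Fix $a>0$ and $d^\circ\in\mathbb R$. There is $c>0$ such that the following holds for all large $n$ and every estimator $\bar d$. For some $d_0\in[d^\circ,d^\circ+n^{-a/(2a+1)}]$ and some centered stationary Gaussian input with $\beta(\ell)\le\ell^{-a}$ and spectral density satisfying $\frac12\le2\pi f_u\le2$, model (1) with $\mu_0=0$ gives*

$$\Pr\big(|\bar d-d_0|\ge cn^{-a/(2a+1)}\big)\ge\tfrac14.$$

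These inputs satisfy the conditions of Remark 2 with common constants. The minimax rate over any class in that remark which contains them is therefore $n^{-a/(2a+1)+o(1)}$.

## 3. Examples.

Theorem 2.1 gives the rate $n^{-1/2+o(1)}$ for every nonconstant i.i.d. input with some positive moment, whether or not its law belongs to a domain of attraction. The same rate holds for any function of a stationary geometrically ergodic Markov chain that satisfies Assumptions 2 and 3.

It also holds for $u_t=\epsilon_t+v_t-v_{t-1}$, where $\epsilon$ and $v$ are independent i.i.d. sequences with some positive moment and $\epsilon_0$ is nonconstant. Here the tails of $v$ may be so heavy that the overdifferenced component dominates the periodogram at the lowest Fourier frequencies.

The last example is a variant of the duration constructions in [6, 16]. It shows that the information used by $\widehat d$ is not contained in second moments.

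PROPOSITION 3.1. *For each $\delta\in(0,\frac12)$ there is an input that satisfies Assumptions 1–3, for every $a$ and with $p=2$, and has exactly the autocovariances of a stationary ARFIMA$(0,\delta,0)$ process.*

PROOF. These autocovariances $c(\ell)$, $\ell\ge0$, are proportional to $\int_0^1v^{\ell+\delta-1}(1-v)^{-2\delta}dv$, so they are strictly convex and decrease to zero. Hence $c(\ell)=\sum_{j>\ell}(j-\ell)q_j$, where $q_j=c(j+1)-2c(j)+c(j-1)>0$.

Cut each bond between neighboring integers independently with probability $\frac12$. On a resulting run of length $j$, set $u_t=\pm(2^{j+1}q_j)^{1/2}$, with independent fair signs for different runs. The probability that $0$ and $\ell$ lie in one run of length $j>\ell$ is $(j-\ell)2^{-j-1}$, so $Eu_0u_\ell=c(\ell)$.

If each half of $(0,\ell)$ contains a cut, the past and the future are determined by disjoint sets of independent variables. Thus $\beta(\ell)=O(2^{-\ell/2})$. Finally, given the cuts, the runs of length one contribute to $S_m$ an independent sum of signs of equal size, whose number tends to infinity. This gives Assumption 3. □

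If this series is observed, then $\widehat d\to0$ at the rate $n^{-1/2+o(1)}$, although its spectral exponent is $\delta$.

## 4. Proofs.

We may assume $p\le1$ and $|\mu_0|\le n$. Put $r_n=n^{-a/(2a+1)}$. The letters $C$ and $c$ denote positive constants that do not depend on $n$ and may change from line to line. A sequence $f$ is identified with the series $f(z)=\sum f_xz^x$, and $\Delta f$ is its backward difference. Gauss's formula for the gamma function gives

$$|\pi_x(\gamma)|\le C(1+x)^{-1-\operatorname{Re}\gamma}\tag{6}$$

uniformly on compact sets of complex $\gamma$. Cauchy's inequality then bounds the derivatives in $\gamma$.

The event $\Omega_n=\{\max_{1\le t\le n}|u_t|\le n^{2/p}\}$ has probability $1-O(n^{-1})$. On it, $Y_t(\xi)$ and its gradient are bounded by $n^C$, uniformly in $t\le n$ and $\xi\in\Xi$.

Given an integer $k\ge2$, let $\mathcal F_m$ be the set of real sequences $f$ on $\mathbb Z$, supported in $[0,2m)$, with $\sup_x|\Delta^jf_x|\le m^{-1-j}$ for $0\le j\le k$. With $\rho$ as in (5), put

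$$\Psi(m,\theta)=\sup_{f\in\mathcal F_m}\rho(\theta f(L)u_0).$$

### 4.1. Proof of consistency.

Let $\ell$ be the power of two in $[n^{1/(2a+1)},2n^{1/(2a+1)})$. Then $\beta(\ell)\le Cr_n$ and $(\ell/n)^{1/2}\asymp r_n$.

*Step 1. The true value satisfies (4).* Fix a power of two $M\in(\ell,n/8]$. The weights in (3) range over balls of radius $n^{\log n}$ in spaces of dimension $O((\log n)^3)$. The set of triples $(\xi',w',w)$ therefore has a net of mesh $n^{-3\log n}$, in the supremum norm, with at most $\exp\{C(\log n)^5\}$ points. On $\Omega_n$, restriction to the net changes $Q$ by at most $1/n$.

At $\xi=\xi_0$, $B_t$ is a function of $u_{t+\ell},\dots,u_{t+M-1}$, while $A_t$ is $\mathcal G_t$-measurable for every $\xi'$. With $\zeta_t=e^{iB_t}-Ee^{iB_t}$, the quantity inside the modulus in $Q$ equals

$$\operatorname{av}_M(e^{iA_t}\zeta_t)-\operatorname{av}_Me^{iA_t}\operatorname{av}_M\zeta_t.$$

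Two applications of Lemma 5.3 give

$$E[Q(\xi_0;\ell,M)I\{\Omega_n\}]\le4\beta(\ell)+C(\log n)^{5/2}(M/n)^{1/2}.$$

There are $O(\log n)$ values of $M$. By Markov's inequality,

$$\Pr(\widehat\ell(\xi_0)>\ell)=O((\log n)^{-1/2}).\tag{7}$$

*Step 2. Choice of scales and weights.* Fix $0<\varepsilon<a/(8a+4)$ and let $J=\lceil(2+2/p)/\varepsilon\rceil$. Let $K$ be the largest power of two not exceeding $n^{\varepsilon/(J+1)}$, and put

$$m_j=\ell K^{j+1},\qquad\theta_j=n^{j\varepsilon-2/p}\quad(0\le j\le J),\qquad M=m_J.$$

For large $n$ we have $M\le\ell n^\varepsilon\le n/8$, $K^2\le n^{\varepsilon/2}$ and $n^2\le\theta_J\le n^3$.

Since $K$ grows as a power of $n$, a large fixed $k$ makes $K^{-k}$ smaller than any prescribed negative power of $n$. The powers of $n$ that multiply $K^{-k}$ or $K^{-kp}$ below do not depend on $k$. We fix $k$ so large that all these products are $O(n^{-2})$.

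Put $r=k+\lceil W\rceil+2$. Let $\mathcal D$ be the grid $n^{-b}\mathbb Z\cap[-W-1,W+1]$, with $b$ a large constant. For $\delta\in\mathcal D$ and $m=m_j$ with $j<J$, apply Lemma 5.4 with $\gamma=r+\delta$ and $\mathcal I=[r-W-1,r+W+1]$. It provides $g,P,R$, together with $T=2m-1$ and $\sigma=1/\Gamma(-\gamma)$. By the reflection formula,

$$c\|\delta\|\le|\sigma|\le C.\tag{8}$$

Define the stationary sequences

$$F_t=\sum_{s=1}^{M-1}R_su_{t-s},\qquad G_t=\sum_{s=\ell}^TP_{T-s}u_{t+s}.$$

Take any $\xi\in\Xi$, and let $\delta\in\mathcal D$ be nearest to $d-d_0$. We claim that, for $|\lambda|\le n^4$ and $|\tau|\le n^3$, there are admissible choices in (3) for which, uniformly on $\Omega_n$ and over the times in $\operatorname{av}_M$,

$$A_t=\lambda F_t+O(n^{-2}),\qquad B_t=\tau(\sigma F_t+G_t)+O(n^{-2}).\tag{9}$$

For $A_t$, take $\xi'=\xi_0$ and let $w'$ be $\lambda$ times the approximation to $R$ in Lemma 5.4(e), of degree $\lfloor(\log n)^2\rfloor$.

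For $B_t$, take $w_s=\tau m^{\gamma-1}(\Delta^rg)_{T-s}$. By Lemma 5.4(a), this sequence is a polynomial of bounded degree on $[m,2m)$, vanishes elsewhere, and is $O(n^{W+3})$. It therefore belongs to $\mathcal W(\ell,M)$. Replacing the exponent $d-d_0$ by $\delta$ in the first term on the right of (2) changes $B_t$ by $O(n^{-2})$ when $b$ is large. By (16), that term then contributes

$$\tau\sum_{s=0}^TP_{T-s}u_{t+s}+\tau\sigma\sum_{s=1}^{t-1}R_su_{t-s}.$$

Since $m\ge K\ell$ and $M\ge Km$, Lemma 5.4(b) and (c) show that the coefficients with $s<\ell$ in the first sum and $s\ge M$ in the second are $O(K^{-k})$. Omitting them costs $O(n^{4+2/p}K^{-k})$.

The second term of (2) contributes

$$\tau(\mu_0-\mu)m^{\gamma-1}\sum_yg_y\pi_{t+T-y-1}(d+r-1)=O\big(n^4m^\delta t^{-d}(m/t)^r\big)$$

by (6). As $t\ge Km$ and $r\ge k$, this is $O(n^{-2})$, and (9) follows.

Next, with probability tending to one,

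$$\sup\big|\operatorname{av}_Me^{i\lambda F_t+i\tau(\sigma F_t+G_t)}-Ee^{i\lambda F_0+i\tau(\sigma F_0+G_0)}\big|\le(\log n)(M/n)^{1/2},\tag{10}$$

where the supremum is over $\delta\in\mathcal D$, $j<J$, $|\lambda|\le n^4$ and $|\tau|\le n^3$. Indeed, in $(\lambda,\tau)$ the average is Lipschitz on $\Omega_n$ and the expectation is Hölder of order $p$, both with constants at most $n^C$. It thus suffices to consider $n^C$ values of the indices. Each summand is a function of $u_{t-M},\dots,u_{t+M}$, so Lemma 5.3 with gap $M$ and Markov's inequality give (10).

*Step 3. A wrong fractional part violates (4).* Suppose that $\Omega_n$ and (10) hold, and that some $\xi\in\Xi$ has

$$\widehat\ell(\xi)\le\ell,\qquad\|d-d_0\|\ge n^{4\varepsilon}r_n.\tag{11}$$

We derive a contradiction for all $n$ beyond a nonrandom threshold.

Let $\delta$ be the grid point nearest to $d-d_0$. Fix $j<J$ and put $\varphi(\lambda)=Ee^{i\lambda F_0}$. As $Q$ is nonincreasing in the gap, the inequality in (4) holds for our $\ell$ and $M$. Combining it with (9), (10) and Lemma 5.1(c), we obtain

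$$|\varphi(\lambda+\tau\sigma)-\varphi(\lambda)\varphi(\tau\sigma)|\,|Ee^{i\tau G_0}|\le C(\log n)^4(M/n)^{1/2}+4\beta(\ell)\le\eta/2\tag{12}$$

for $|\lambda|\le n^4$ and $|\tau|\le n^3$, where $\eta=n^\varepsilon r_n$.

We prove by induction that

$$\Psi(m_j,\theta_j)\le n^{-\varepsilon/4},\qquad j=0,\dots,J.\tag{13}$$

For $j=0$, Lemma 5.1(b) gives $\Psi(m_0,\theta_0)^2\le Cm_0n^{-2}\le C/n$.

Suppose (13) holds for some $j<J$. Lemma 5.4(b) and Lemma 5.1(a), (b) yield

$$\rho(\theta_jG_0)\le C\Psi(m_j,\theta_j)+C(n^{1+3p}K^{-kp})^{1/2}=o(1).$$

Hence $|Ee^{i\tau G_0}|\ge\frac12$ for $|\tau|\le\theta_j$. For these $\tau$, (12) gives

$$|\varphi(\lambda+\tau\sigma)-\varphi(\lambda)\varphi(\tau\sigma)|\le\eta.$$

The choice $\lambda=-\tau\sigma$ shows that $|\varphi(\tau\sigma)|\ge|\varphi(\tau\sigma)|^2\ge1-\eta$. Consequently

$$|\varphi(\lambda+\tau\sigma)|\ge|\varphi(\lambda)|-2\eta,\qquad|\lambda|\le n^4.$$

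Let $v=\lceil n^\varepsilon/|\sigma|\rceil$, and apply this inequality with $\lambda=0,\tau\sigma,\dots,(v-1)\tau\sigma$, all of which are in the permitted range. We find that $1-|\varphi(v\tau\sigma)|^2\le4v\eta$ for every $|\tau|\le\theta_j$. By (8) and (11),

$$\rho(\theta_{j+1}F_0)^2\le4v\eta\le Cn^{-2\varepsilon}.$$

Lemma 5.5 now gives

$$\Psi(m_{j+1},\theta_{j+1})\le CK^2n^{-\varepsilon}+C(n^{1+3p}K^{-kp})^{1/2}\le n^{-\varepsilon/4},$$

which completes the induction.

Choose a smooth function $\chi$ supported in $(0,2)$ and equal to one on $[\frac12,\frac32]$. For a small constant $c$, the sequence $f_x=cM^{-1}\chi(x/M)$ belongs to $\mathcal F_M$. On $M$ consecutive lags, $\theta_Jf$ is a constant greater than one. Lemma 5.2 implies $\Psi(m_J,\theta_J)\ge\frac18$, contradicting (13).

Thus, with probability tending to one, no $\xi$ satisfies (11). In view of (7),

$$\Pr(\|\widetilde d-d_0\|<n^{4\varepsilon}r_n)\to1.\tag{14}$$

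*Step 4. The integer part.* By (14) and $E\log(1+|u_0|)<\infty$, we have $\xi_0\in\mathcal A$ with probability tending to one. On the event in (14), every $\xi\in\mathcal A$ has $d=d_0-j+\delta$ with $j$ an integer, $|j|\le W+1$ and $|\delta|\le2\omega_n$. It remains to exclude $j\ge1$.

In this step, fix an integer $k>\max\{1/p,|\Delta_1|+|\Delta_2|+3\}$ and put $m=\lfloor\omega_n^{-p/(2k+2)}\rfloor$. Let

$$D(z)=1+z+\dots+z^{m-1},\qquad f(z)=D(z)(1-z^m)^k=D(z)^{k+1}(1-z)^k.$$

For $j\ge1$ and $n/2<t\le n$, (2) gives

$$\Delta^{j-1}(1-L^m)^{k+1}Y_t(\xi)=D(L)^{k+1}\big\{\Delta^{k+\delta}u_t^++(\mu_0-\mu)\pi_{t-1}(d_0+\delta+k-1)\big\}.\tag{15}$$

The part involving $\mu$ is uniformly $o(1)$, by (6) and because $m=n^{o(1)}$. Also, (6) and Cauchy's inequality give $|\pi_x(k+\delta)-\pi_x(k)|\le C\omega_n(1+x)^{-k}$. The other part of (15) therefore differs from $f(L)u_t$ by at most

$$Z_t=C\omega_nD(L)^{k+1}\sum_{x\ge0}(1+x)^{-k}|u_{t-x}|.$$

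This bound does not depend on $\xi$, and $EZ_t^p\le C\omega_n^pm^{k+1}\to0$. So the proportion of $t$ with $Z_t>1$ is $o_p(1)$.

The filter $f$ equals one on its first $m$ lags. Lemmas 5.2 and 5.1(b) give

$$\tfrac1{64}\le\rho(m^{-c_0}f(L)u_0)^2\le4\Pr(|f(L)u_0|>m^{c_0/2})+m^{-c_0}.$$

The indicators of $|f(L)u_t|>m^{c_0/2}$ depend on windows of length $O(m)=o(n)$, so the variance of their average tends to zero by Assumption 1. It follows that, with probability tending to one, (15) exceeds $m^{c_0/2}-2$ in modulus for at least $n/1000$ values of $t$, simultaneously for all the $\xi$ in question.

The left side of (15) combines a bounded number of residuals with bounded coefficients. Hence $|Y_t(\xi)|\ge cm^{c_0/2}$ for at least $cn$ values of $t$, and

$$\frac1n\sum_{t=1}^n\log(1+|Y_t(\xi)|)\ge c(\log n)^{1/2}>\log\log n.$$

No such $\xi$ belongs to $\mathcal A$. The smallest $d$ in $\mathcal A$ is thus within $2\omega_n$ of $d_0$, so that $|\widehat d-d_0|=\|\widetilde d-d_0\|$ with probability tending to one. Since $\varepsilon$ can be arbitrarily small, (14) proves the theorem. □

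### 4.2. Proof of asymptotic normality.

Divide $U_t$ and $\widehat s$ by $s_0m^{d_0+1/2}$, which leaves $d^*$ unchanged. Then

$$U_t(d_0+\delta)=\frac1{s_0m^{1/2}}\sum_{j\ge0}\frac{\delta^j}{j!}\{\log(m\Delta)\}^j\sum_{y=0}^{m-1}u^+_{t-y}.$$

The first $n$ coefficients of $\log(m\Delta)=\log m-\sum_{x\ge1}L^x/x$ have absolute sum at most $3\log n$, and $ES_t^2\le Ct$. Minkowski's inequality gives

$$E\sup_{|d-d_0|\le1/\log n}|\partial_d^jU_t(d)|^2\le C(\log n)^{2j},\qquad j=0,1,2.$$

Hence $\partial_d^2H=O_p((\log n)^2)$, uniformly over $|d-d_0|\le1/\log n$ and $s\in[\frac12,2]$. Assumption 1′ implies Assumptions 1–3. By Theorem 2.1 and Assumption 2′,

$$(\log n)^2|\widehat d-d_0|=o_p(1),\qquad(\log n)^2(\widehat d-d_0)^2=o_p(N^{-1/2}).$$

We first find the limit of the denominator in $d^*$. We have $\partial_dU_t(d_0)=s_0^{-1}m^{-1/2}\sum_xh_xu^+_{t-x}$, where

$$h_x=\log m-\sum_{j=1}^x\frac1j\quad(0\le x<m),\qquad h_x=-\sum_{j=x-m+1}^x\frac1j\quad(x\ge m).$$

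The sequence is monotone on each of these two ranges. For $x/m\to v$, it converges to $-\log v$ if $0<v<1$ and to $\log(1-1/v)$ if $v>1$.

If a sequence $c_x$ is monotone and of constant sign on an interval, its level sets are intervals, and so

$$\Big(E\Big|\sum_xc_xu^+_{t-x}\Big|^2\Big)^{1/2}\le C\int_0^\infty\#\{x:|c_x|>y\}^{1/2}dy.$$

For small $\eta>0$ and large $m$, the ranges $x<\eta m$, $m\le x<(1+\eta)m$ and $x>m/\eta$ thus contribute $O(\eta^{1/2}\log(1/\eta))$ to the root mean square of $\partial_dU_t(d_0)$. On the remaining range, replace $h$ by its left endpoint value on successive intervals of length about $\eta'm$. The same inequality bounds the resulting error by $C\eta^{-2}\eta'^{1/2}$.

Consequently $\partial_dU_t(d_0)$ is bounded in mean square. To any prescribed accuracy, it is a fixed linear combination of normalized sums of $u$ over finitely many intervals with lengths proportional to $m$. In this combination the truncation at time zero affects only a bounded number of the $N$ pairs.

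Normalized sums over disjoint intervals are asymptotically independent and normal. This follows from Assumption 1′ on deleting gaps of length $m^{1/2}$ and using Lemma 5.1(c).

Each average in $\partial_dH(d_0,1)$ has summands equal to a bounded continuous function of the pair times one derivative. After the approximation just described and a truncation, summands whose indices differ by more than a constant have covariance $O(\beta(m))$. The mean square bound controls the truncation error. Each average therefore converges in probability to its Gaussian expectation.

The same argument, with the bound on $\partial_dU_t$, gives $\widehat s\xrightarrow{p}1$. Also $\sup_{1/2\le s\le2}|\partial_s\partial_dH(d_0,s)|=O_p(1)$ by the Cauchy–Schwarz inequality.

Let $(A,B,A',B')$ be the Gaussian limit of the two block sums in a pair and their derivatives. Then $A$ and $B$ are standard normal, $B$ is independent of $(A,A')$, and

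$$\operatorname{Cov}(A,B')=\int_2^3\log(1-1/v)\,dv=-\log(27/16).$$

As $E\sin A=E\sin B=0$, only one term of the derivative survives. Gaussian integration by parts gives

$$\partial_dH(\widehat d,\widehat s)\xrightarrow{p}E[B'\sin A\cos B]=-e^{-1}\log(27/16).$$

Taylor's formula now yields

$$d^*-d_0=\Big\{\frac e{\log(27/16)}+o_p(1)\Big\}H(d_0,\widehat s)+o_p(N^{-1/2}).$$

At $d_0$, the $2N$ block sums are separated by gaps of length $m$. By repeated use of Berbee's coupling lemma [3], they can be coupled to independent variables with the same marginal law, each differing from the original with probability at most $\beta(m)$. Let $H^*(s)$ be the statistic computed from the independent variables. Then

$$\sup_s|H(d_0,s)-H^*(s)|=O_p(\beta(m)).$$

The derivative of $H^*$ is a sum of two sample covariances between independent i.i.d. sequences with bounded variances. Its mean square is therefore $O(1/N)$, uniformly on $[\frac12,2]$. Hence

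$$|H^*(\widehat s)-H^*(1)|\le|\widehat s-1|^{1/2}\Big(\int_{1/2}^2|\partial_sH^*|^2ds\Big)^{1/2}=o_p(N^{-1/2}),$$

the inequality holding when $\widehat s\in[\frac12,2]$.

By the central limit theorem for bounded arrays, $N^{1/2}H^*(1)$ is asymptotically centered normal with standard deviation $E\sin^2A=(1-e^{-2})/2$. Finally, $N^{1/2}\beta(m)\le C(n/m^{2a+1})^{1/2}$ is bounded under Assumption 2′, and it tends to zero under the additional condition. Since $e(1-e^{-2})/2=\sinh1$, both assertions follow. □

### 4.3. Proof of the lower bound.

Let $m=\lceil n^{1/(2a+1)}\rceil$, $\phi=1-1/m$ and $\delta=c_*m^{-a}$, with $c_*\in(0,1)$ small. Let $\epsilon_t$ be i.i.d. $N(0,1)$. We compare the model $d_0=d^\circ$, $u=\epsilon$ with the model

$$d_0=d^\circ+\delta,\qquad u_t=\alpha(L)\epsilon_t,\qquad\alpha(z)=(1-\phi z)^\delta.$$

In the second model, $2\pi f_u\in[m^{-2\delta},2^{2\delta}]\subset[\frac12,2]$ for large $n$. Moreover $|\alpha_x|\le\delta\phi^x/x$ for $x\ge1$, and $1/\alpha$ has positive coefficients with sum $m^\delta\le2$.

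For $t\ge1$, write $u_t=\alpha(L)\epsilon_t^++v_t$, where $v_t=\sum_{x\ge t}\alpha_x\epsilon_{t-x}$. Given the past, adding $(v_t)_{t\ge\ell}$ amounts to shifting $\epsilon^+$ by $\alpha(L)^{-1}(v_tI\{t\ge\ell\})$. This vector has Euclidean norm at most $2(\sum_{t\ge\ell}v_t^2)^{1/2}$. A shift changes a standard Gaussian law by at most half its norm in total variation, so

$$\beta(\ell)\le2\Big(\sum_{x\ge\ell}x\alpha_x^2\Big)^{1/2}\le2\delta\Big(\sum_{x\ge\ell}\frac{e^{-2x/m}}x\Big)^{1/2}\le C\delta(m/\ell)^a\le\ell^{-a}$$

when $c_*$ is small.

The invertible transformation $\Delta^{d^\circ}$ takes the data in the first model to $N(0,I_n)$. In the second model it gives

$$\psi(L)\epsilon_t^++\Delta^{-\delta}v_t^+,\qquad\psi(z)=\exp\Big\{\delta\sum_{x\ge1}\frac{1-\phi^x}xz^x\Big\}.$$

Let $\Sigma$ be the covariance matrix of this vector. The two terms are independent and $\psi_0=1$, so $\det\Sigma\ge1$.

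We have $(1-\phi^x)/x\le\min(1/m,1/x)$ and $\delta\log n\to0$. Young's inequality, applied to the exponential series, gives $\sum_{x=1}^n\psi_x^2\le C\delta^2/m$. The first $n$ coefficients of $\Delta^{-\delta}$ have bounded sum, so the second term adds at most $C\sum_xx\alpha_x^2\le C\delta^2\log n$ to the trace. The Kullback–Leibler divergence is thus at most

$$\tfrac12(\operatorname{tr}\Sigma-n)\le Cn\delta^2/m+o(1)\le Cc_*^2+o(1).$$

For small $c_*$, Pinsker's inequality puts the two laws within $\frac12$ in total variation. Under one of them, $\bar d$ errs by at least $\delta/2$ with probability at least $\frac14$. □

## 5. Technical lemmas.

Assumptions 1–3 are in force. Lemma 5.2 is a quantitative form of the dissipation of mixing sums studied by Bradley [4]. The vanishing coefficients in Lemma 5.4 are modeled on Padé approximation of the binomial series [2]. Lemma 5.5 uses the standard device of quasi-interpolation [25].

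LEMMA 5.1.

(a) *$\rho(Z+Z')\le\rho(Z)+\rho(Z')$, and $\rho(cZ)\le\lceil|c|\rceil\rho(Z)$ for real $c$.*

(b) *$\rho(Z)^2\le E\min(4,Z^2)$. In particular, $\rho(f(L)u_0)^2\le C\sum_x|f_x|^p$.*

(c) *If $Z$ is $\mathcal G_t$-measurable and $Z'$ is a function of $(u_s)_{s\ge t+\ell}$, then*

$$|Ee^{i(Z+Z')}-Ee^{iZ}Ee^{iZ'}|\le2\beta(\ell),\qquad\max\{\rho(Z),\rho(Z')\}\le\rho(Z+Z')+2\beta(\ell)^{1/2}.$$

PROOF. If $\bar Z$ is an independent copy of $Z$, then $1-|Ee^{i\tau Z}|^2=\frac12E|e^{i\tau(Z-\bar Z)}-1|^2$. Subadditivity follows from $|e^{i(x+y)}-1|\le|e^{ix}-1|+|e^{iy}-1|$ and Minkowski's inequality. Since $\rho(cZ)$ is nondecreasing in $|c|$, (a) follows.

For (b), use $1-|Ee^{i\tau Z}|^2\le E|e^{i\tau Z}-1|^2$, the bound $\min(4,Z^2)\le4|Z|^p$, and the subadditivity of $|\cdot|^p$.

The first part of (c) follows from the definition of $\beta$. It implies $|Ee^{i\tau(Z+Z')}|^2\le|Ee^{i\tau Z}|^2+4\beta(\ell)$, and likewise with $Z'$ on the right, which gives the second part. □

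LEMMA 5.2. *There is $c_0>0$ such that the following holds for all large $m$. If a finitely supported sequence $f$ takes, on $m$ consecutive lags, a constant value of modulus at least $m^{-c_0}$, then $\rho(f(L)u_0)\ge\frac18$.*

PROOF. Suppose $\sup_m\rho(\theta S_m)\to0$ as $\theta\to0$. Then the characteristic functions of the symmetrized sums are equicontinuous at zero, so those sums are tight. The sums centered at their medians are then tight as well, contrary to Assumption 3. Hence there is $\kappa\in(0,\frac12]$ such that, for every $\theta>0$, some $m$ has $\rho(\theta S_m)\ge\kappa$.

Choose in turn an integer $h$, an integer $\ell_*$ and $\theta_*>0$ so that

$$(1-\kappa^2/4)^{h/2}\le\tfrac14,\qquad2h\beta(\ell_*)\le\tfrac14,\qquad2\beta(\ell_*)^{1/2}\le\tfrac1{16},\qquad h\rho(\theta_*S_{\ell_*})\le\tfrac1{16}.$$

Suppose $\theta\le\theta_*$ and $\rho(\theta S_m)\ge\kappa$. Then $\rho(\theta S_m/2)\ge\kappa/2$. Let $V$ be the sum of $u$ over $h$ blocks of length $m$, each followed by a gap of length $\ell_*$. By Lemma 5.1(c), some $|\tau|\le1$ has $|Ee^{i\tau\theta V/2}|\le\frac12$. Restoring the gaps,

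$$\rho(\theta S_{h(m+\ell_*)}/2)\ge\tfrac{\sqrt3}2-\tfrac1{16}\ge\tfrac12.$$

Iteration produces increasing integers $n_j\le C^j$ with $\rho(2^{-j}\theta_*S_{n_j})\ge\frac12$ for all $j\ge1$.

Given a large $m$, take the largest $j$ with $n_j+\ell_*\le m$. Then $2^{-j}\theta_*\le m^{-c_0}$ for a suitable $c_0>0$. By Lemma 5.1(a), we may scale $f$ down so that its constant value is $2^{-j}\theta_*$.

Let the constant stretch begin at lag $x_0$, and put $Z(x)=\sum_{y<x}f_yu_{-y}$. For $x=x_0$ and for $x=x_0+n_j$, the lags in $[x,x+\ell_*)$ lie in the stretch. Deleting them and applying Lemma 5.1(a) and (c) gives

$$\rho(Z(x))\le\rho(f(L)u_0)+\tfrac1{16}+\tfrac1{16}.$$

The difference $Z(x_0+n_j)-Z(x_0)$ has the law of $2^{-j}\theta_*S_{n_j}$. Thus $\frac12\le2\rho(f(L)u_0)+\frac14$. □

LEMMA 5.3. *Let $V_j=(u_{t_j+\ell},\dots,u_{t_j+\ell'})$ for $j=1,\dots,N$, where $1\le\ell\le\ell'$ and $t_j+\ell'\le t_{j+1}$. For $h$ in a finite set $\mathcal H$, let $f_h$ be a measurable complex function and let $a_{hj}$ be $\mathcal G_{t_j}$-measurable, all of modulus at most one. Then*

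$$E\max_h\Big|\frac1N\sum_{j=1}^Na_{hj}\{f_h(V_j)-Ef_h(V_j)\}\Big|\le2\beta(\ell)+C\Big(\frac{\log(2|\mathcal H|)}N\Big)^{1/2}.$$

PROOF. Add and subtract $E[f_h(V_j)\mid\mathcal G_{t_j}]$. Its distance from $Ef_h(V_j)$ is bounded, for all $h$ at once, by twice the total variation distance between the conditional and unconditional laws of $V_j$. This bound has expectation at most $2\beta(\ell)$. The remaining terms are martingale differences of modulus at most two. Apply the Azuma–Hoeffding inequality to their real and imaginary parts, take a union bound over $h$, and integrate the tail. □

LEMMA 5.4. *Fix an integer $k\ge2$ and a compact interval $\mathcal I\subset[k+1,\infty)$. For all large $m$ and all $\gamma\in\mathcal I$, with $T=2m-1$ and $\sigma=1/\Gamma(-\gamma)$, there are real sequences $g$, $P$ and $R$, supported in $[0,m)$, $[0,T]$ and $[1,\infty)$ respectively, such that*

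$$m^{\gamma-1}g(z)(1-z)^\gamma=P(z)+\sigma z^TR(z).\tag{16}$$

*They have the following properties, with $C$ depending only on $k$ and $\mathcal I$.*

(a) *For each integer $0\le j\le\max\mathcal I$, $\Delta^jg$ vanishes outside $[0,m)$, agrees on $[0,m)$ with a polynomial of degree at most $C$, and is bounded by $Cm^{-j}$.*

(b) *$P/C\in\mathcal F_m$, and $|P_{T-s}|\le C(s/m)^k$ for $0\le s\le T$.*

(c) *$|\Delta^jR_s|\le Cm^{-1-j}(1+s/m)^{-k-2}$ for $0\le j\le k$ and $s\ge1$.*

(d) *$\sum_{s\ge1}\binom{s-1}jR_s=I\{j=0\}$ for $0\le j<k$.*

(e) *For every integer $D\ge0$, on each dyadic block $R$ is within $C3^{-D}$ of a real polynomial of degree at most $D$.*

PROOF. For $x>\gamma$, put $b_x(\gamma)=\Gamma(x-\gamma)/\Gamma(x+1)$. Then $\pi_x(\gamma)=\sigma b_x(\gamma)$, and $x^{1+\gamma}b_x(\gamma)\to1$ locally uniformly in $\gamma$. Direct calculation gives the first identity below, and $j+1$ successive summations give the second, for $j<\gamma$:

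$$\Delta b_x(\gamma)=-(\gamma+1)b_x(\gamma+1),\qquad\sum_{s\ge1}\binom{s-1}jb_{x+s}(\gamma)=\frac{b_x(\gamma-1-j)}{\gamma(\gamma-1)\cdots(\gamma-j)}.\tag{17}$$

Fix an integer $\nu\ge\max\mathcal I+k+2$, and set

$$g_y=\Phi(y/m)\prod_{j=1}^\nu\frac{(y+j)(m-j-y)}{m^2}\,I\{0\le y<m\}.$$

Here $\Phi$ is a polynomial of degree less than $2k$, determined by the $2k$ linear equations

$$m^{\gamma+j}\sum_yg_yb_{T-y}(\gamma+j)=\gamma I\{j=-1\},\qquad j=-k,\dots,k-1.\tag{18}$$

For fixed $\Phi$, the left sides converge, uniformly in $\gamma\in\mathcal I$, to

$$\int_0^1\Phi(v)(2-v)^{k-1-j}\,v^\nu(1-v)^\nu(2-v)^{-\gamma-k}\,dv.$$

The powers $(2-v)^{k-1-j}$ span the polynomials of degree less than $2k$. If all these integrals vanish, then $\Phi$ is orthogonal to itself under a positive weight, and so $\Phi=0$. The limiting system is thus invertible, and it is continuous in $\gamma$. By compactness, (18) has a solution with uniformly bounded coefficients for all large $m$.

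The sequence $g$ agrees with its defining polynomial for $-\nu\le y<m$, and it vanishes for $y\ge m-\nu$. This proves (a), in fact for all $j\le\nu$.

Let $e_x$ be the coefficients on the left of (16). For $x\ge T-k$ we have $e_x=\sigma h_x$, where

$$h_x=m^{\gamma-1}\sum_yg_yb_{x-y}(\gamma).$$

Set $P_x=e_xI\{x\le T\}$ and $R_s=h_{T+s}I\{s\ge1\}$, so that (16) holds. By (17), the equations (18) with $j<0$ give (d). Those with $j\ge0$ give $\Delta^jh_T=0$ for $0\le j<k$, that is,

$$h_T=h_{T-1}=\dots=h_{T-k+1}=0.\tag{19}$$

Because of (19), splitting at $T$ creates no boundary terms in differences of order $j\le k$. More precisely, $\Delta^jP_x=\Delta^je_xI\{x\le T\}$ and $\Delta^jR_s=\Delta^jh_{T+s}I\{s\ge1\}$. By (17),

$$|\Delta^jh_{T+s}|\le Cm^\gamma(m+s)^{-1-\gamma-j},$$

which proves (c).

For (b), let $j'=\lceil\gamma\rceil+j+1\le\nu$ and $\varsigma=j'-\gamma-j\in[1,2)$. Then $\Delta^je=m^{\gamma-1}\Delta^{-\varsigma}(\Delta^{j'}g)$. For $x\le T$, (6) and the bound on $\Delta^{j'}g$ give

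$$|\Delta^je_x|\le Cm^{\gamma-1}m^\varsigma m^{-j'}=Cm^{-1-j}.$$

Thus $P/C\in\mathcal F_m$. Newton's formula states that, for any sequence $f$ and integer $v\ge0$,

$$\Big|f_{x-v}-\sum_{j<k}\binom vj(-\Delta)^jf_x\Big|\le\binom vk\sup|\Delta^kf|.\tag{20}$$

Applied to $P$ at $x=T$, with (19), it gives the second part of (b).

Finally, the formula for $R_s$ extends analytically to $\operatorname{Re}s\ge0$. The integral

$$b_x(\gamma)=\frac1{\Gamma(\gamma+1)}\int_0^1v^{x-\gamma-1}(1-v)^\gamma dv$$

shows that $|b_{x+s}(\gamma)|\le b_x(\gamma)$ there, so the extension is bounded by $C$. Expand it about the midpoint $3\cdot2^{j-1}$ of the block $[2^j,2^{j+1})$. The disc of radius $3\cdot2^{j-1}$ lies in the half-plane, and the block lies within one third of that radius. Cauchy's inequality gives (e). □

LEMMA 5.5. *Let $R$ be as in Lemma 5.4, let $K\ge2$ be an integer dividing $m$, and let $M\ge Km$. Put $F_0=\sum_{s=1}^{M-1}R_su_{-s}$. Then, for all $\theta>0$,*

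$$\Psi(Km,\theta)\le2K^2\rho(\theta F_0)+C(\theta^pMK^{-kp})^{1/2}.$$

PROOF. Let $f\in\mathcal F_{Km}$. Lemma 5.4(c) gives $\sum_ss^k|R_s|\le Cm^k$. By (20) and Lemma 5.4(d), uniformly in $x$,

$$\sum_yf_yR_{x-y+1}=\sum_{s\ge1}R_sf_{x-(s-1)}=f_x+O(K^{-k}).$$

We next restrict the sum over $y$ to multiples of $q=m/K$. For a finitely supported sequence $V$ with Fourier transform $\widehat V$,

$$\Big|q\sum_{y\in q\mathbb Z}V_y-\sum_yV_y\Big|\le\sum_{j=1}^{q-1}|\widehat V(2\pi j/q)|\le\sum_{j=1}^{q-1}\frac{\sum_y|\Delta^kV_y|}{|1-e^{2\pi ij/q}|^k}\le q^k\sum_y|\Delta^kV_y|,$$

because $|1-e^{2\pi ij/q}|\ge4\min(j,q-j)/q$ and $k\ge2$.

Take $V_y=f_yR_{x-y+1}$. The Leibniz rule and Lemma 5.4(c) give $|\Delta^kV_y|\le C(Km)^{-1}m^{-1-k}$, and at most $2Km+k$ of these differences are nonzero. The restriction therefore costs $O(K^{-k})$.

Replacing $R_s$ by $\bar R_s=R_sI\{s<M\}$ costs $O(K^{-k})$ as well, since $\sum_{y\in q\mathbb Z}q|f_y|\le2$ and $\sup_{s\ge M}|R_s|\le CK^{-k}$. We have shown that

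$$f_x=\sum_{y\in q\mathbb Z\cap[0,2Km)}qf_y\bar R_{x-y+1}+e'_x,$$

where $e'$ is supported in $[0,3M]$ and $|e'_x|\le CK^{-k}$.

The sum contains $2K^2$ translates of $\bar R$, with coefficients of modulus at most one. Each translate, applied to $u$, has the law of $F_0$. Lemma 5.1(a) and (b) complete the proof. □
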